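\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{ulemma}{Lemma}
\newtheorem*{captheorem}{Captures Theorem}
\newtheorem*{mattheorem}{Matings Theorem}
\newcommand{\Cbar}{\overline{\mathbb C}}
\numberwithin{equation}{subsection}

\begin{document}

\title[Equivalent matings with the aeroplane]{Equivalent matings with the
aeroplane polynomial: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rees's theorem that arbitrarily many matings with the
aeroplane polynomial, and arbitrarily many captures by it, can be Thurston
equivalent. Both cases follow from lifting one explicit braid once. The number
of equivalent matings obtained grows linearly with the period.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

\subsection{}\label{1.1}
A rational map can be a mating of polynomials in more than one way, as Wittner
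observed \cite{W}. Rees \cite{R} proved that the number of ways is unbounded,
even when one polynomial is the aeroplane and the other is critically periodic,
and proved the same for captures. Her examples have multiplicity $n+2$ and
period or preperiod of order $2^n$, and she asked whether this rate is optimal.
For captures she later obtained multiplicity proportional to the preperiod, as
part of a long study of parameter space \cite{R2}. Jung \cite[Theorem 3.8]{J}
found simple examples of unbounded multiplicity among matings of the aeroplane
with \emph{preperiodic} polynomials. Those maps are not hyperbolic, so they do
not give Rees's theorem.

The proof in \cite{R} compares two captures through a third. It builds the
equivalence from a sequence of disc exchanges, and follows the hooks that these
create in the capture path. For matings a second path has to be followed as
well. Here we move finitely many real points along explicit arcs, which never
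meet the capture path, and take square roots. The same argument then serves for
captures and for matings.

Two ideas are taken from \cite{R}. One is to exchange two words in an itinerary
by pulling back a loop round the critical value; our pair of words is the tail
of one of the exchangeable pairs listed in \cite[\S3]{R}. The other is to use a
doubling recursion to make many exchanges available in one itinerary. Lifting
mapping classes is a familiar way to decide equivalence (see \cite{BN}), and
the ordering of points by their itineraries comes from kneading theory
\cite{MT}. None of the lemmas of \cite{R} is used.

\subsection{The aeroplane and lamination maps}\label{1.2}
The aeroplane polynomial is $f(z)=z^2+c$, where $c\approx-1.755$ is the real
parameter for which $0$ has period three. The \emph{critical cycle}
$\{0,c,f(c)\}$ lies in the invariant interval $T=[c,f(c)]$.

For a rational $q$ with odd denominator, let $L_q$ be the quadratic invariant
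lamination \cite{T} whose minor leaf has an end at $e^{2\pi iq}$. Let $s_q$ be
its lamination map, as in \cite{R}. Then $s_q=s_{q'}$ exactly when $q$ and $q'$
give the same minor leaf. The map $s_{3/7}$ is the lamination model of $f$, and
either can be used to define captures and matings up to equivalence. We use
$f$, so that crossing the unit circle at $e^{2\pi i\theta}$ corresponds to
arriving along the external ray of angle $\theta$.

Critically finite branched coverings $F,F'$ with postcritical sets $P,P'$ are
\emph{(Thurston) equivalent}, written $F\simeq F'$, if
$h\circ F=F'\circ\tilde h$ for orientation-preserving homeomorphisms
$h,\tilde h$ that map $P$ to $P'$ and are isotopic rel $P$. The critical values
are numbered, and $h$ must respect the numbering.

\subsection{Captures and matings}\label{1.3}
For an arc $\beta$, let $\sigma_\beta$ be a homeomorphism that is supported in
a thin disc around $\beta$ and takes its first endpoint to its last. Let
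$y\in T$ be outside the critical cycle, and be either an iterated preimage of
$0$ or periodic. Take an arc $\beta$ from $\infty$ to $y$ through the upper
half-plane. Define
\[
F_y=\begin{cases}
\sigma_\beta\circ f&\text{if $y$ is an iterated preimage of $0$,}\\
\sigma_\beta\circ f\circ\sigma_\zeta^{-1}&\text{if $y$ is periodic,}
\end{cases}
\]
where $\zeta$ is the lift of $\beta$ under $f$ that ends on the orbit of $y$.
The postcritical set $P(y)$ of $F_y$ is the union of the critical cycle and the
$f$-orbit of $y$. It is real, so the class of $F_y$ does not depend on $\beta$.

In the first case we can take $\beta$ to be an external ray followed by an
internal ray of the Fatou component of $y$. So $F_y$ is a \emph{capture} with
endpoint $y$. As in \cite[2.1]{R}, its \emph{preperiod} is counted from $y$.

In the second case, suppose that a ray of angle $\theta\in(0,\frac12)$ lands at
$y$, and that $\theta$ and $y$ have the same exact period $N$. Then $F_y$ is
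equivalent to a mating:
\begin{equation}\label{mating}
F_y\simeq s_{3/7}\amalg s_{q},\qquad q=1-\theta .
\end{equation}
Here $s_{3/7}\amalg s_q$ is $s_{3/7}(z)$ for $|z|\le1$ and $1/s_q(1/z)$ for
$|z|\ge1$. Up to conjugation by $\sigma_\zeta$, this is the usual description
of a mating by paths (\cite{R1}, recalled in \cite[1.3]{R}).

For completeness, here is the reason for (\ref{mating}). By Alexander's trick,
a covering whose postcritical set lies in an arc is determined up to
equivalence by its restriction to the preimage of the arc, taken up to isotopy
rel that set. Put $y_k=f^{k-1}(y)$. Then $F_y^{-1}(T)$ is the tree $f^{-1}(T)$
with a finger pulled from $-y_N$ along $f^{-1}(\beta)$ until it touches $y_N$.
In the mating, the ray of angle $2^{k-1}\theta$ continues across the equator,
through a gap, to the $k$th image $v_k$ of the second critical point. This
gives disjoint legs from $y_k$ to $v_k$, each mapped to the next up to isotopy.
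Pull fingers of $T$ along the legs. The resulting arc contains the postcritical
set, and its preimage is $f^{-1}(T)$ with fingers from all the points
$\pm y_k$. The fingers from $\pm y_N$ meet at the critical point $v_N$. Those
from $-y_k$, $k<N$, carry no postcritical point and can be withdrawn.
Retracting the legs now gives the picture found for $F_y$.

\subsection{The theorems}\label{1.4}

\begin{captheorem}
There are two equivalent captures by the aeroplane polynomial of preperiod
$13$. For all integers $n\ge0$ and $N\ge26\cdot2^n-11$, there are $2^{n+1}$
equivalent captures of preperiod $N$. In each case the capture paths have
distinct endpoints, and cross the unit circle at angles in
$(\frac27,\frac9{28})$.
\end{captheorem}

\begin{mattheorem}
For all integers $n\ge0$ and $N\ge26\cdot2^n-11$, there are $2^{n+1}$ distinct
maps $s_q$, with $q\in(\frac{19}{28},\frac57)$ of exact period $N$, whose
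matings $s_{3/7}\amalg s_q$ are all equivalent.
\end{mattheorem}

Since $2^{n+1}\ge n+2$, the theorems of \cite{R} follow on taking
$N=26\cdot2^n-11$ for captures and $N=30\cdot2^n-12$ for matings.

\subsection{Symbolic dynamics}\label{1.5}
The inverse branches of $f$ on $\mathbb C\setminus(-\infty,c]$ are
$R(z)=\sqrt{z-c}$ and $L(z)=-\sqrt{z-c}$. The branch $R$ preserves the upper
and lower half-planes, and $L$ interchanges them. A lifted path changes branch
when the original path crosses $(-\infty,c)$.

Words denote compositions. Put
\[
I=(c,0),\qquad \omega=L(0),\qquad X=L,\qquad Y=LR.
\]
Then $X$ and $Y$ are decreasing homeomorphisms from $I$ onto $(\omega,0)$ and
$(c,\omega)$ respectively. They correspond to $L_3$ and $L_2R_3$ in \cite{R}.
For a word $w$ in $X,Y$, let $|w|$ be its length when written in $L,R$. Call
$w$ \emph{even} if it has an even number of letters $X,Y$, that is, if it is
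increasing.

A word $w$ \emph{codes} the point $w(\omega)$, which has preperiod $|w|+1$. If
$w$ is not a proper power and $\overline{w(I)}\subset I$, choose a fixed point
of $w$ in $I$. It has exact period $|w|$, and we say that it is coded by
$w^\infty$. If $y$ is coded in either way, the points of $P(y)\cap I$ are coded
by the suffixes of its code. Such a point lies in $v(I)$ exactly when its code
begins with $v$. Distinct points of $P(y)$ have distinct \emph{itineraries},
meaning the sequences of signs $-,0,+$ along their orbits.

The words to be exchanged are
\[
a=XXY=LLLR,\qquad b=YXX=LRLL .
\]
The three intervals
\[
b(I)=(YX(\omega),Y(\omega)),\qquad K=[Y(\omega),\omega]=\overline{YY(I)},
\qquad a(I)=(\omega,XX(\omega))
\]
are adjacent, in this order. Call their union $J$. It lies to the left of
$XY(I)=(X(\omega),0)$, and $\overline J\subset I$.

\section{Proofs}\label{2}

\subsection{The basic idea}\label{2.1}
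A \emph{motion} of a finite set $P$ is a continuous family of injections
$P\to\Cbar$, starting with the inclusion. Homotopies of motions keep the
initial and final positions. Every motion extends to an isotopy of the sphere,
and homotopic motions give final homeomorphisms that are isotopic rel $P$
\cite[Chapter 4]{B}. A motion of $P(y)$ in $\mathbb C$ that fixes the critical
cycle has a \emph{lift}, in which each $p$ follows the lift under $f$ of the
path of $f(p)$.

We look for a motion that agrees with its lift once paths are allowed to cross
$\infty$. The following lemma shows that only the signs of the final positions
then need to be checked.

\begin{ulemma}
Let $y,y'$ be coded by $w,w'$, or by $w^\infty,(w')^\infty$, where $|w|=|w'|$.
Let $p\mapsto p'$ be the bijection from $P=P(y)$ to $P(y')$ that fixes the
critical cycle and takes $f^k(y)$ to $f^k(y')$. Then $F_y\simeq F_{y'}$ if
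there is a motion $\mu$ of $P$ in $\mathbb C$ with the following properties.
\begin{enumerate}
\item It fixes $y$ and the critical cycle, and no other point meets the
vertical half-line $\beta$ above $y$.
\item It ends in $\mathbb R$, and its lift $\tilde\mu$ is homotopic in $\Cbar$
to $\mu$ followed by a motion within $\mathbb R$.
\item The final position of each $p$ under $\tilde\mu$ has the sign of $p'$.
\end{enumerate}
\end{ulemma}

\begin{proof}
Call an orientation-preserving homeomorphism of $\mathbb C$ a \emph{slide} if
it restricts to an increasing homeomorphism of $\mathbb R$. A slide that fixes
$c$ lifts under $f$ to a slide. Two slides that agree on a finite real set are
isotopic rel that set, by Alexander's trick in the two half-planes.

Extend $\mu$ to an isotopy that fixes $\beta$ and $\infty$ pointwise, and lift
this isotopy under $f$. The final maps $H,\tilde H$ satisfy $Hf=f\tilde H$. By
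(2), $\tilde H$ is isotopic in $\Cbar$ rel $P$ to $S_0H$ for some slide $S_0$.
In particular $H$ and $\tilde H$ put the points $p\in P$ in the same order.

This is also the order of the points $p'$. To compare $p_1$ and $p_2$, use
induction on the first time at which the itineraries of $p_1'$ and $p_2'$
differ. If their signs differ, apply (3). If not, (3) shows that
$p_1',p_2',\tilde H(p_1),\tilde H(p_2)$ lie on one side of $0$, where $f$ is
monotone. The claim then follows from that for $f(p_1),f(p_2)$, because
$f\tilde H=Hf$.

So there is a slide $S$ with $SH(p)=p'$ for all $p\in P$. Let $\tilde S$ be the
slide that lifts it, and put $h=SH$, $\tilde h=\tilde S\tilde H$. Then
$hf=f\tilde h$. The points $\tilde h(p)$ and $p'$ have the same sign and the
same image under $f$, so they are equal. Thus the slides $\tilde SS_0$ and $S$
agree on $H(P)$, and $\tilde h$ is isotopic to $h$ rel $P$.

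The arc $h(\beta)=S(\beta)$ runs through the upper half-plane to $y'$. In the
periodic case, $\tilde h(\zeta)$ is its lift ending on the orbit of $y'$.
Define $F_{y'}$ using $\sigma_{h(\beta)}=h\sigma_\beta h^{-1}$ and, in the
periodic case, $\sigma_{\tilde h(\zeta)}=\tilde h\sigma_\zeta\tilde h^{-1}$.
Then $hF_y=F_{y'}\tilde h$.
\end{proof}

\subsection{Exchanging $a$ and $b$}\label{2.2}

\begin{ulemma}
Let $y,y'$ be coded as in \ref{2.1}. Let $e$ be an even word and put $W=e(J)$.
Suppose that:
\begin{enumerate}
\item[(i)] $W\subset XY(J)$, and no nonempty proper suffix of $e$, as a word in
$X,Y$, is a prefix of $e$;
\item[(ii)] $P(y)\cap W$ consists of points $u_1>\dots>u_s$ of $e(K)$ and the
points $ea(u_1),\dots,ea(u_s)$, and $y$ is one of the latter;
\item[(iii)] $w'$ comes from $w$ by changing these $s$ occurrences of $ea$ to
$eb$.
\end{enumerate}
Then $F_y\simeq F_{y'}$.
\end{ulemma}

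\begin{proof}
Let $m=|ea|$. For $0\le k\le m$ let $a_k$ and $b_k$ consist of the last $k$
letters of $ea$ and $eb$, written in $L,R$. Choose points $u_1^*>\dots>u_s^*$
of $ea(I)$, to the right of every $ea(u_i)$, whose forward orbits are infinite
and pairwise disjoint. The points $b_k(u_i^*)$ are then distinct and lie in
$T\setminus P(y)$.

\smallskip\noindent\emph{The arcs.}
For each pair $(u,u^*)=(u_i,u_i^*)$ we define arcs $\gamma_k$ from $a_k(u)$ to
$b_k(u^*)$. The arc $\gamma_0$ rises vertically from $u$ to a large circle,
follows it anticlockwise, and descends vertically to $u^*$. It misses $\beta$,
since $u<y<u^*$. The other arcs consist of one or two semicircles centred on
$\mathbb R$, as follows.
\[
\begin{array}{c|l|l|l}
k&\text{leaves}&\text{crosses }\mathbb R&\text{reaches}\\ \hline
0&u\text{ upwards}&\text{left of $T$, then right of $T$}&u^*\text{ from above}\\
1&R(u)\text{ upwards}&\text{right of }T&L(u^*)\text{ from below}\\
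2&LR(u)\text{ downwards}&\text{left of }T&LL(u^*)\text{ from above}\\
3&LLR(u)\text{ upwards}&\text{nowhere}&RLL(u^*)\text{ from above}\\
4&a(u)\text{ downwards}&\text{nowhere}&b(u^*)\text{ from below}
\end{array}
\]
For $4\le k\le m$ we have $a_k=va$ and $b_k=vb$, with $v$ a suffix of $e$ in
$L,R$. Then $\gamma_k$ is the lower semicircle if $v$ is increasing, and the
upper one otherwise.

The interiors of all these arcs, and of their lifts, lie in the simply
connected domain $\Cbar\setminus T$. Such an arc is determined up to homotopy
by its ends and the sides from which it approaches them. The rules in \ref{1.5}
therefore give, row by row,
\begin{equation}\label{lift}
\text{the lift of $\gamma_k$ from $a_{k+1}(u)$ is homotopic to $\gamma_{k+1}$
in $\Cbar\setminus T$}\quad(0\le k<m).
\end{equation}
Only for $k=0$ does the homotopy have to cross $\infty$.

Next we check that
\begin{equation}\label{miss}
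\gamma_1,\dots,\gamma_{m-1}\text{ miss the half-strip }
\Sigma=\{z:\operatorname{Re}z\in W,\ \operatorname{Im}z\ge0\}.
\end{equation}
By (i), $u,u^*\in XY(I)$. Also $Y(I)$, $XX(I)$ and $J$ lie to the left of $W$,
while $XYXY(I)$ and the positive axis lie to its right. So $L(u^*)$, $LR(u)$
and $LL(u^*)$ are to the left of $W$, and $R(u)$, $LLR(u)$ and $RLL(u^*)$ are
to the right. This settles $k\le3$. For $4\le k<m$, both ends of $\gamma_k$ lie
in the interval $v(J)$, and this interval misses $W$. That is clear if $v$ is
empty or begins with $R$. Otherwise $v$ is a proper suffix of $e$ in $X,Y$, and
$v(I)\cap e(I)=\emptyset$ by (i).

\smallskip\noindent\emph{The motion.}
The points $a_k(u_i)$, $0\le k\le m$, belong to $P(y)$. They are distinct,
because $a_k(u_i)$ first enters $e(K)$ after exactly $k$ steps, at $u_i$. Let
$\mu_k$ move $a_k(u_1),\dots,a_k(u_s)$ along their arcs $\gamma_k$, one at a
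time and in that order, while all other points rest on $T$. Let
\[
\mu=\mu_0\,\mu_1\cdots\mu_{m-1},
\]
performed from left to right. Since $\beta\subset\Sigma$, condition (1) of
Lemma \ref{2.1} holds. No point of $P(y)$ other than $0$ has two preimages in
$P(y)$. So for $k<m$ the only such preimage of $a_k(u_i)$ is $a_{k+1}(u_i)$,
and (\ref{lift}) gives a homotopy in $\Cbar$
\[
\tilde\mu\sim\mu_1\cdots\mu_{m-1}\,\mu_m .
\]
Thus $\tilde\mu$ takes $a_k(u_i)$ to $b_k(u_i^*)$ for $1\le k\le m$, and fixes
the other points. By (iii), this is condition (3).

Finally, in $\Cbar\setminus T$ we may replace each $\gamma_0$ by the upper
semicircle from $u$ to $u^*$. Then $\mu_0$ takes place in $\Sigma$, so by
(\ref{miss}) it can be postponed:
\[
\mu\sim\mu_1\cdots\mu_{m-1}\,\mu_0 .
\]
After $\mu_1\cdots\mu_{m-1}$, the points in $W$ still form just two blocks,
$U=\{u_i\}$ on the left and $A=\{ea(u_i)\}$ on the right. The motion $\mu_0$
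carries $U$ over $A$, rightmost point first. Since $e$ is even, $\mu_m$ carries
$A$ under $U$ into $eb(I)$, leftmost point first. Neither has any crossing
within a block. Passing $U$ over $A$ and passing $A$ under $U$ are the same
braid, so $\mu_m$ is homotopic to $\mu_0$ followed by a motion within $W$. This
is condition (2).
\end{proof}

\subsection{The words}\label{2.3}
Fix $n\ge0$ and a tail $t$, which is $Y$, $Y^2X^k$ or $Y^3X^k$ with $k\ge0$.
For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_n)\in\{a,b\}^{n+1}$ define
\[
e_0=XY,\qquad e_{j+1}=e_j\,\varepsilon_j\,e_j\,Y^3,\qquad
w_\varepsilon=e_n\,\varepsilon_n\,e_n\,t .
\]
Each $e_j$ is even, ends in $XY^{3j+1}$, and has $|e_j|=13\cdot2^j-10$. The
$2^{n+1}$ words $w_\varepsilon$ are distinct, they begin with $XYa$ or $XYb$,
and
\begin{equation}\label{length}
|w_\varepsilon|=26\cdot2^n-16+|t| .
\end{equation}

\begin{lemma}\label{2.4}
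The points $y$ coded by the words $w_\varepsilon$ give equivalent maps $F_y$.
If $t\ne Y$, then no $w_\varepsilon$ is a proper power, and the points coded by
the $w_\varepsilon^\infty$ also give equivalent maps.
\end{lemma}

\begin{proof}
Call a copy of $e_j$ \emph{displayed} if it arises by expanding the recursion.
Every $XY$ in $w_\varepsilon$ or $w_\varepsilon^\infty$ is either a displayed
$e_0$ or the end of some $\varepsilon_i=a$. In the latter case it is followed
by $XY$. Consider a displayed $e_0$ that is not the last $e_0$ in a displayed
$e_j$. It is then the last in a displayed $e_i$ followed by $\varepsilon_i$,
for some $i<j$. So the run of $Y$'s that it starts has length at most
$3i+2<3j+1$.

It follows that $XY^{3j+1}$ occurs in $e_j$ only at the end. Any suffix of
$e_j$ that begins with $X$ contains this ending, so no nonempty proper suffix
is a prefix. It also follows that every occurrence of $e_j$ in the code is
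displayed, except, when $j=0$, for occurrences followed by $XY$. These
exceptions give no points of $e_j(J)$, because $XY(I)\cap J=\emptyset$. If
$t\ne Y$, the last run of $Y$'s in $w_\varepsilon$ has length at least $3n+3$
and the others have length at most $3n+2$. So $w_\varepsilon$ is not a proper
power.

Now suppose $\varepsilon_j=a$, and take $e=e_j$ in Lemma \ref{2.2}. This word
equals $XY$ or begins with $XYa$ or $XYb$, so (i) holds. The displayed copies
of $e$ come in pairs $eae$, the first at the start of $w_\varepsilon$. Each
pair is followed by $YY$ or by the whole tail $t=Y$, and hence by the code of a
point of $K$. This gives (ii). Changing these pairs to $ebe$ amounts to
changing $\varepsilon_j$ to $b$. So any one coordinate of $\varepsilon$ can be
changed without changing the class of $F_y$.
\end{proof}

\subsection{Proof of the Captures Theorem}\label{2.5}
By Lemma \ref{2.4}, the $2^{n+1}$ distinct points $w_\varepsilon(\omega)$ are
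the endpoints of equivalent captures. By (\ref{length}), the preperiod is
$26\cdot2^n-11+k$ when $t=Y^2X^k$. It is $13$ when $n=0$ and $t=Y$.

It remains to find the crossing angles. The rays landing at a real point, or on
a Fatou component with real centre, are symmetric about $\mathbb R$. On the
angles $\theta\in(0,\frac12)$ of the upper rays, $X$ and $Y$ act by
\begin{equation}\label{angles}
X:\theta\mapsto\frac{1-\theta}2,\qquad Y:\theta\mapsto\frac{2-\theta}4 .
\end{equation}
Both maps send $(\frac27,\frac37)$ into itself, and $XY$ sends it onto
$(\frac27,\frac{17}{56})\subset(\frac27,\frac9{28})$. The upper angles of the
component of $0$ lie in $[\frac3{14},\frac27]$. So those of the component of
$\omega$ lie in $[\frac5{14},\frac{11}{28}]\subset(\frac27,\frac37)$. Since
$w_\varepsilon$ begins with $XY$, the theorem follows. \qed

\subsection{Proof of the Matings Theorem}\label{2.6}
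Take $t=Y^2X^k$ with $k$ odd, or $t=Y^3X^k$ with $k$ even. Then $w_\varepsilon$
is even, and $|t|$ can be any integer $\ge5$. So $N=|w_\varepsilon|$ can be any
integer $\ge26\cdot2^n-11$.

The point coded by $w_\varepsilon^\infty$ is repelling, so a finite, nonzero
number of rays land there \cite[\S18]{M}. The contraction given by
$w_\varepsilon$ and (\ref{angles}) maps the set of their upper angles into
itself. Hence its fixed point $\theta_\varepsilon\in[\frac27,\frac{17}{56}]$ is
one of them. As $w_\varepsilon$ is even, this contraction has the form
$\theta\mapsto(\theta+\ell)/2^N$ with $\ell\in\mathbb Z$. So the period of
$\theta_\varepsilon$ divides $N$, and it equals $N$ because the landing point
has period $N$. In particular $\theta_\varepsilon\ne\frac27$, and
$q_\varepsilon=1-\theta_\varepsilon\in(\frac{19}{28},\frac57)$. By
(\ref{mating}) and Lemma \ref{2.4}, the matings
$s_{3/7}\amalg s_{q_\varepsilon}$ are all equivalent.

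Suppose that $s_{q_\varepsilon}=s_{q_{\varepsilon'}}$ with
$\varepsilon\ne\varepsilon'$. By reflection, $\theta=\theta_\varepsilon$ and
$\theta'=\theta_{\varepsilon'}$ are the ends of the minor leaf of $L_\theta$.
Let $j$ be the first index at which the sequences differ, say with
$\varepsilon_j=a=LLLR$ and $\varepsilon_j'=b=LRLL$. After $|e_j|+3$ doublings,
the first ray lands in $R(I)$ from below, and the second lands in $L(I)$ from
above. Their angles then lie in $[\frac{11}{14},\frac67]$ and
$[\frac27,\frac5{14}]$ respectively. These intervals are separated by the
diameter joining $\theta/2\in(\frac17,\frac9{56})$ to $(\theta+1)/2$. But no
leaf of $L_\theta$ crosses this diameter, since it lies in the closure of the
critical gap. So the maps $s_{q_\varepsilon}$ are distinct. \qed

\section{Remarks}\label{3}

The smallest pair of matings given by the proof has $n=0$ and $t=Y^2X$. Its
period is $15$, and its angles are $q=23116/32767$ and $q=22860/32767$.

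The choice of words accounts for much of the simplification. In
\cite[2.7]{R}, exchanges are also made before returns of the orbit that are
very close to the critical value, and their pullbacks repeatedly meet the
capture path. Here an exchange is made only before a visit to $e(K)$. The close
returns all lie in the block $A$, and they travel with the critical value. Our
examples therefore differ from Rees's, and her particular equivalences are not
reproved.

The recursion in \cite[2.2]{R}, as printed in the arXiv version, appears to
give captures of preperiod $30\cdot2^n-15$ rather than $26\cdot2^n-11$. The
Captures Theorem above covers both values.

For every $N\ge15$, taking $n$ as large as possible gives more than $(N+11)/26$
equivalent matings of period $N$. So the exponential growth of the period,
discussed at the end of \cite{R}, is not necessary. For captures this was
already shown in \cite{R2}; we know of no earlier proof for matings of the
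aeroplane with critically periodic polynomials. The argument gives no upper
bound on the multiplicity.

\end{document}
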